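\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{section}{part}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ww}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ad}{\operatorname{Ad}}
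\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dlog}{d\log}

\begin{document}

\title{A sum rule for Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $m\ge3$ general Schubert cells in the flag manifold of a complex
semisimple group, we consider the varieties of rational curves of each
degree that meet the cells at $m$ fixed points. Their Euler
characteristics include all Schubert structure constants, all
three-point Gromov--Witten invariants, and the structure constants of
Segre--Schwartz--MacPherson classes. We prove that their signed
generating series, multiplied by a power of the Weyl denominator, is a
polynomial with these properties:
\begin{itemize}
\item its coefficients are nonnegative, and count the points of an
explicit complete intersection in an affine space;
\item it transforms symmetrically under the Weyl group; and
\item its coefficients add up to $\prod_j d_j^{(m-2)d_j-m+1}$, where the
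$d_j$ are the degrees of the Weyl group, whatever the cells are.
\end{itemize}
For three cells of flags in $\CC^n$ the total is $\prod_{k=1}^nk^{k-2}$.
We deduce a sign rule for the Euler characteristics, restrictions on
the degrees in quantum products, and identities between quantum and
classical intersections. The proof counts reducible Fuchsian
connections and degenerates them to Higgs fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

A Schubert problem asks for the flags that lie in prescribed positions
relative to several given flags. When there are finitely many, their
number is a structure constant of the cohomology ring of the flag
manifold $G/B$. Asking instead for rational curves of flags produces
Gromov--Witten invariants. When the solutions form a variety of positive
dimension, its Euler characteristic takes the place of their number;
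for triple intersections of cells one obtains the structure constants
of Segre--Schwartz--MacPherson classes \cite{KZJ,SSW}. All of these
integers depend on the problem in a complicated way.

Knutson and Miller \cite{KM} explained the positivity of Schubert
polynomials by passing from flags to a vector space of matrices. There a
Schubert class is a multidegree, and a degeneration breaks it into
visibly positive pieces. Products of Schubert classes have been harder
to treat. In type~$A$, positive formulae for the classical structure
constants were found only very recently, by Lam \cite{Lam}, by Spink and
Tewari \cite{ST}, and by Hodges and Yin \cite{HY}, who prove membership
in $\#\mathrm P$. The sign of the Euler characteristic of a triple
intersection of cells was determined, for all~$G$, by Sch\"urmann,
Simpson, and Wang \cite{SSW}.

This paper concerns all groups, all degrees, and any number of
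conditions at once. We too pass to an affine space of matrices. Its
points are tuples of elements of the Lie algebra, one in each of the
given Borel subalgebras, that add up to zero. Prescribing the
eigenvalues of a linear family built from the tuple cuts out a finite
complete intersection, whose degree comes from B\'ezout's theorem and
does not depend on the Schubert problem. Each of its points determines
a rational curve of eigenflags. Our main theorems say that sorting the
points by the degree of this curve recovers the Euler characteristics
of the Schubert problem in every degree. These Euler characteristics
therefore obey an exact conservation law.

We stop short of a combinatorial rule. The objects that we count are
solutions of polynomial equations, and we do not extend the theorem of
Hodges and Yin to other types or to positive degree.

\subsection*{Example}
Let $G=SL_3$, so a flag is a point $p$ on a line $L$ in $\PP^2$, and fix
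three general flags $(p_i,L_i)$. First take all three cells to be open.
Then $p$ must avoid the lines $L_i$, and $L$ must avoid the points $p_i$.
For $p$ off the three lines $p_ip_j$ as well, the choices of $p$ have
Euler characteristic $3$ and the choices of $L$ have Euler
characteristic $-1$. For $p$ on one of these lines, $L$ ranges
over~$\CC^*$. So the intersection of the cells has Euler characteristic
$-3$. Our total for $SL_3$ is $3$, and it is used up in degree zero. The
sum rule then says that the curves of degree $(a,b)$ through the three
open cells have Euler characteristic $-3(\min(a,b)+1)$.

Now shrink the first cell to a point. Degree zero contributes~$1$, and
the remaining $2$ turns up in degree $(1,1)$. In the notation of
Section~\ref{s:curves}, the polynomials of the two problems are $3$ and
$1+2q_1q_2$.

\medskip
Several of our tools are borrowed. The equations are those of Hitchin's
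fibration \cite{Hit}. That general bundles carry no nilpotent Higgs
fields is due to Laumon \cite{Lau}, and the resulting finite maps on
cotangent fibers are familiar in geometric Langlands theory
\cite{BD,PP,DP,HH}. Counting critical points to compute an Euler
characteristic goes back to Varchenko and Orlik--Terao \cite{Var,OT};
see also \cite{Huh}. The function whose critical points we count is a
relative of the superpotential of Gaiotto and Witten \cite{GW,BDF}. The
reflection argument in Section~\ref{s:reflect} follows the rank one proof
of the functional equation for Eisenstein series \cite{Har,Kap,BG}. What
is new is the identity between the Euler characteristics and the
degrees of eigenflags, together with the sum rule that it implies.

\subsection*{Organization}
Part~\ref{p:theorems} gives the definitions and states
Theorems~\ref{t:sum}, \ref{t:count}, and~\ref{t:sym}.
Part~\ref{p:apps} derives consequences. The proofs occupy
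Part~\ref{p:proof}, which uses only the definitions from
Part~\ref{p:theorems}. They are outlined in Section~\ref{s:overview} and
assembled in Section~\ref{s:end}.

\subsection*{Conventions}
Throughout, $G$ is a simply connected semisimple group over $\CC$ of
rank~$r$, with Borel subgroup $B=TU$, opposite unipotent subgroup $U^-$,
and Weyl group~$W$. The Lie algebras of $G,B,U,T$ are $\g,\bb,\nn,\ft$.
Set $X=G/B$ and $N=\dim X$. We write $\alpha_j$, $s_j$, and $\omega_j$ for
the simple roots, simple reflections, and fundamental weights, $e$ and
$w_0$ for the identity and longest element of~$W$, and $\rho^\vee$ for half
the sum of the positive coroots. The coroot lattice is $Q^\vee$, and
$Q^\vee_+$ is the set of nonnegative combinations
$\beta=\sum b_j\alpha_j^\vee$. Put $|\beta|=\sum b_j$ and
$q^\beta=\prod q_j^{b_j}$. Fix an invariant form $(\ ,\ )$ on $\g$ that is
even and positive definite on $Q^\vee$. Let $p_1,\dots,p_r$ be
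homogeneous generators of $\CC[\g]^G$, of degrees $d_1,\dots,d_r$; recall
that $\sum d_j=N+r$. The word \emph{general} means outside a countable
union of proper closed subvarieties.

\part{The sum rule theorems}\label{p:theorems}

\section{Rational curves through Schubert cells}\label{s:curves}

For a flag $x=gB$ and $w\in W$, let $C_w(x)=gBwB/B$. This Schubert cell
has dimension $\ell(w)$. Fix $m\ge3$, general points
$z_1,\dots,z_m\in\CC\subset\PP^1$, and general flags $x_i=g_iB$ for
$i=1,\dots,m$. Let $M_\beta$ be the variety of maps $\PP^1\to X$ of degree
$\beta\in Q^\vee_+$. It is smooth and irreducible of dimension
$N+2|\beta|$.

For $\ww=(w_1,\dots,w_m)\in W^m$, set
\[
Y_\beta(\ww)=\{f\in M_\beta \mid f(z_i)\in C_{w_i}(x_i)\text{ for all }i\}.
\]
By Kleiman's theorem \cite{Kle}, this variety is empty or smooth of
dimension
\[
D(\beta,\ww)=2|\beta|+\sum_i\ell(w_i)-(m-1)N.
\]
When $D(\beta,\ww)=0$, its cardinality is the coefficient of
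$q^\beta[\mathrm{pt}]$ in the small quantum product of the $m$ Schubert
classes \cite{FP}. We call this number the \textbf{Gromov--Witten
invariant} of $(\beta,\ww)$.

\begin{defn}
The \textbf{Euler series} of $\ww$ and its \textbf{numerator} are
\[
E_\ww(q)=\sum_\beta(-1)^{D(\beta,\ww)}\chi\bigl(Y_\beta(\ww)\bigr)\,q^\beta
\quad\text{and}\quad
P_\ww(q)=E_\ww(q)\prod_{\alpha>0}(1-q^{\alpha^\vee})^{m-2}.
\]
\end{defn}

Put $e_j=(m-2)d_j-m+1$.

\begin{theorem}\label{t:sum}
For every $\ww\in W^m$, the series $P_\ww(q)$ is a polynomial with
nonnegative coefficients, and
\[
P_\ww(1,\dots,1)=\prod_{j=1}^r d_j^{\,e_j}.
\]
\end{theorem}

\begin{example}
For $m=3$ the total is $\prod d_j^{\,d_j-2}$. It equals $1$, $3$, $48$,
$6000$ for $SL_2,\dots,SL_5$, it equals $16$ for $Sp_4$, and it equals
$1296$ for $G_2$.
\end{example}

\section{Higgs fields with split spectrum}

A flag $y=gB$ determines $\bb_y=\Ad_g\bb$ and $\nn_y=\Ad_g\nn$. The quotient
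$\bb_y/\nn_y$ is canonically $\ft$, and we call the image of an element of
$\bb_y$ its \textbf{diagonal} at~$y$.

A \textbf{Higgs field} is a tuple $A=(A_1,\dots,A_m)\in\g^m$ with
$\sum A_i=0$. For $A$, and likewise for $\lambda\in\ft^m$, write
\[
A(z)=\sum_i\frac{A_i}{z-z_i},\qquad
\lambda(z)=\sum_i\frac{\lambda_i}{z-z_i}.
\]
Let $\Lambda$ be the space of $\lambda\in\ft^m$ with $\sum\lambda_i=0$.

\begin{defn}
Let $\lambda\in\Lambda$, with all $\lambda_i$ regular. A Higgs field has
\textbf{spectrum} $\lambda$ if
\begin{equation}\label{e:spec}
p_j(A(z))=p_j(\lambda(z))\quad\text{for all }j\text{ and }z.
\end{equation}
In that case, for general $z$ there is a unique flag $f(z)$ such that
$A(z)$ lies in $\bb_{f(z)}$ and has diagonal $\lambda(z)$ there. This
defines a map $f:\PP^1\to X$, the \textbf{eigenflag} of~$A$.
\end{defn}

For $SL_n$, condition \eqref{e:spec} says that the eigenvalues of $A(z)$
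are the diagonal entries of $\lambda(z)$. The Schubert problem enters
through the affine space
\[
\cL_\ww(\lambda)=\Bigl\{A \Bigm| \textstyle\sum A_i=0
\text{ and } A_i\in\Ad_{g_i}(w_i\lambda_i+\nn)\text{ for all }i\Bigr\}.
\]
If a regular semisimple element has diagonal $w\lambda_i$ at $x$ and
$\lambda_i$ at~$y$, then $y\in C_w(x)$. So the eigenflag of a point of
$\cL_\ww(\lambda)$ with spectrum $\lambda$ lies in some $Y_\beta(\ww)$.

\begin{theorem}\label{t:count}
For general $\lambda\in\Lambda$, the equations \eqref{e:spec} define in
$\cL_\ww(\lambda)$ a reduced complete intersection of $\prod d_j^{\,e_j}$
points. The coefficient of $q^\beta$ in $P_\ww(q)$ is the number of these
points whose eigenflag has degree~$\beta$.
\end{theorem}

\section{Weyl symmetry}

Set $\varrho=(m-2)\rho^\vee$. Let $W$ act on $Q^\vee$ by
$\sigma\cdot\beta=\varrho-\sigma(\varrho-\beta)$, so that
$s_j\cdot\beta=s_j\beta+(m-2)\alpha_j^\vee$. Write
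$\ww\sigma=(w_1\sigma,\dots,w_m\sigma)$.

\begin{theorem}\label{t:sym}
For all $\sigma\in W$ and $\beta\in Q^\vee$, the coefficient of
$q^{\sigma\cdot\beta}$ in $P_\ww$ equals the coefficient of $q^\beta$ in
$P_{\ww\sigma}$.
\end{theorem}

\begin{example}
In the example from the Introduction, the degree $\beta=(1,1)$ is fixed
by $W$. So its coefficient for $(e,w_0,w_0)$ equals its coefficient for
$(w_0,e,e)$. The maps of degree $(1,1)$ through two general flags form a
copy of $\CC^*$, and the open cell condition removes two points. This
confirms the term $2q_1q_2$.
\end{example}

\part{Applications of the sum rule}\label{p:apps}

\section{Euler characteristics and Gromov--Witten invariants}

Let $h_\beta(\ww)$ be the number of points in Theorem~\ref{t:count} with
eigenflag of degree~$\beta$. Let $\mathcal P(\beta)$ be the coefficient of
$q^\beta$ in $\prod_{\alpha>0}(1-q^{\alpha^\vee})^{2-m}$. For $m=3$ this is
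Kostant's partition function.

\begin{cor}
For all $\beta$ and $\ww$,
\[
(-1)^{D(\beta,\ww)}\chi\bigl(Y_\beta(\ww)\bigr)
=\sum_\gamma h_\gamma(\ww)\,\mathcal P(\beta-\gamma)\ \ge\ 0.
\]
If $D(\beta,\ww)=0$, then the Gromov--Witten invariant of $(\beta,\ww)$
equals $h_\beta(\ww)$, and so is at most $\prod d_j^{\,e_j}$.
\end{cor}
\begin{proof}
The formula restates Theorem~\ref{t:count}. If $D(\beta,\ww)=0$, then
$Y_\gamma(\ww)$ is empty for $|\gamma|<|\beta|$, so only $\gamma=\beta$
contributes.
\end{proof}

The sign in the case $m=3$ and $\beta=0$ is the theorem of \cite{SSW}
mentioned in the Introduction.

\section{Quantum degrees}

\begin{cor}
If $h_\beta(\ww)\ne0$, then $\varrho-\beta$ lies in the convex hull of
$W\varrho$. In particular this holds for every nonzero Gromov--Witten
invariant.
\end{cor}
\begin{proof}
By Theorem~\ref{t:sym}, $\varrho-\sigma(\varrho-\beta)\in Q^\vee_+$ for all
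$\sigma\in W$. These are the inequalities that define the convex hull.
\end{proof}

Thus the Euler characteristics in all degrees are determined by those
in the finitely many degrees allowed by this polytope. At its vertices
the quantum problem can be traded for a classical one.

\begin{cor}
Let $\sigma\in W$ and $\beta=\varrho-\sigma\varrho$. Then
\[
h_\beta(\ww)=\bigl|\chi\bigl(C_{w_1\sigma}(x_1)\cap\dots\cap
C_{w_m\sigma}(x_m)\bigr)\bigr|.
\]
So every Gromov--Witten invariant of degree $\varrho-\sigma\varrho$ is, up to
sign, the Euler characteristic of an intersection of cells in~$X$.
Moreover, the sum of the right side over all $\sigma\in W$ is at most
$\prod d_j^{\,e_j}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:sym} in degree zero, and then Theorem~\ref{t:sum}.
The degrees $\varrho-\sigma\varrho$ are distinct.
\end{proof}

By Cayley's formula, the total $\prod k^{k-2}$ for three cells and
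$G=SL_n$ counts sequences of trees, with one tree on $\{1,\dots,k\}$ for
each $k\le n$.

\begin{question}
Is there an explicit statistic on these sequences, depending on $\ww$,
whose distribution is $P_\ww(q)$?
\end{question}

Such a statistic would give a Littlewood--Richardson rule for the
quantum cohomology of the flag manifold of $\CC^n$.

\part{From connections to Higgs fields}\label{p:proof}

\section{Overview}\label{s:overview}

From here on, $h_\beta(\ww)$ denotes the number of points of
$\cL_\ww(\lambda)$ with spectrum $\lambda$ and eigenflag of degree $\beta$,
for general flags and general $\lambda\in\Lambda$. Set
$H_\ww(q)=\sum_\beta h_\beta(\ww)q^\beta$. Our goal is $P_\ww=H_\ww$.

Sections~\ref{s:bezout} and~\ref{s:nodes} establish the sum rule and the
symmetry for $H_\ww$. Section~\ref{s:master} shows that the coefficients
of $E_\ww$ count reducible connections $\hbar\,d+A(z)dz$. As $\hbar\to0$,
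these connections converge to the Higgs fields counted by $H_\ww$, but
many can have the same limit. Section~\ref{s:limit} proves that the
multiplicities are universal: $E_\ww=K\cdot H_\ww$ for a series $K$ that
does not depend on~$\ww$. We never compute the multiplicities directly.
Instead, Section~\ref{s:reflect} proves the symmetry of $P_\ww$, and in
Section~\ref{s:end} the two symmetries together determine~$K$.

Write $S=\{z_1,\dots,z_m\}$ and let $\Omega$ be the canonical bundle of
$\PP^1$, so that $\Omega(S)\cong\cO(m-2)$. Higgs fields are the same as
sections $A(z)dz$ of $\g\otimes\Omega(S)$.

Let $V_j$ be the irreducible representation of highest weight $\omega_j$,
with highest weight vector $u_j$. A map $f\in M_\beta$ is given by
polynomials $v_j(z)\in V_j[z]$, each unique up to a scalar, such that
$v_j(z)$ spans the line of $V_j$ fixed by $\bb_{f(z)}$. The polynomial
$v_j$ has no zeros and has degree $\omega_j(\beta)$. A limit of such tuples
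of polynomials, each normalized to stay nonzero, defines a map whose
degree $\beta'$ satisfies $\beta-\beta'\in Q^\vee_+$.

\section{General flags and B\'ezout's theorem}\label{s:bezout}

For $f\in Y_\beta(\ww)$, let $\nn_f\subset\g\otimes\cO$ be the subbundle with
fibers $\nn_{f(z)}$. It is the pullback of the cotangent bundle of~$X$.
Define two subsheaves:
\begin{itemize}
\item $\cT\subset f^*TX$ consists of the sections tangent to $C_{w_i}(x_i)$
at each $z_i$;
\item $\cN\subset\nn_f\otimes\Omega(S)$ consists of the sections whose residue
at each $z_i$ lies in $\nn_{x_i}$.
\end{itemize}
The conormal space to $C_w(x)$ at $y$ is $\nn_x\cap\nn_y$, so
$\cN=\cT^*\otimes\Omega$. The tangent space to $Y_\beta(\ww)$ at $f$ is
$H^0(\cT)$. Since $H^1(f^*TX)=0$, the cell conditions are transverse at $f$
exactly when $H^1(\cT)=0$, that is, when $H^0(\cN)=0$.

Let $\cL_0$ be the vector space of Higgs fields with $A_i\in\nn_{x_i}$ for
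all~$i$. The next lemma is a form of Laumon's theorem \cite{Lau}.

\begin{lemma}\label{l:stable}
For $(x_1,\dots,x_m)$ in a dense open subset of $X^m$, the only
$A\in\cL_0$ with $A(z)$ nilpotent for all $z$ is $A=0$.
\end{lemma}
\begin{proof}
The condition is open, because the nilpotent elements of $\cL_0$ form a
closed cone. By Kleiman's theorem, general flags make the cell
conditions transverse for all $\beta$ and $\ww$. Take such flags, and let
$A\in\cL_0$ be nilpotent. The group $\{\exp(sA(z))\}$ has a fixed point
on $X$ over the field $\CC(z)$, namely the limit of any orbit as
$s\to\infty$. So there is a map $f$ with $A(z)\in\nn_{f(z)}$. It lies in
some $Y_\beta(\ww)$, and then $A\in H^0(\cN)=0$.
\end{proof}

\begin{prop}\label{p:bezout}
The affine space $\cL_\ww(\lambda)$ has dimension $\sum e_j$, and
\eqref{e:spec} defines in it a complete intersection of length
$\prod d_j^{\,e_j}$.
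\end{prop}
\begin{proof}
For $A\in\cL_0$, the section $p_j(A)$ of $\cO((m-2)d_j)$ vanishes on~$S$. So
it is given by $e_j$ coordinates, each a form of degree $d_j$ on $\cL_0$.
By Lemma~\ref{l:stable} these forms have no nontrivial common zero.
Hence
\[
\dim\cL_0\le\sum e_j=(m-2)N-r=mN-\dim\g.
\]
It follows that $\bigoplus\nn_{x_i}\to\g$ is surjective and that equality
holds. Thus $\cL_\ww(\lambda)$ is a translate of $\cL_0$. On it,
$p_j(A)-p_j(\lambda)$ also vanishes on $S$, and so gives $e_j$ equations
whose parts of degree $d_j$ are the forms above. There are no solutions
at infinity, and B\'ezout's theorem applies.
\end{proof}

\section{Nodes}\label{s:nodes}

Let $\Lambda^\circ\subset\Lambda$ be the dense open set where all $\lambda_i$
are regular and the sections $\alpha(\lambda(z))dz$ of $\Omega(S)$, for
$\alpha>0$, have simple zeros that are finite and all distinct. We call
these $(m-2)N$ points the \textbf{nodes} of $\lambda$.

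A Higgs field with spectrum $\lambda$ and eigenflag $f$ of degree $\beta$
is a Higgs field with diagonal $\lambda(z)$ on the $B$-bundle $f^*G$. Call
any such pair, on any $B$-bundle, a \textbf{triangular pair} of type
$(\beta,\lambda)$. Here $\beta$ specifies the associated $T$-bundle. Let
$\epsilon_\alpha$ be a root vector for~$\alpha$.

\begin{lemma}\label{l:nodes}
For $\lambda\in\Lambda^\circ$, every triangular pair of type $(\beta,\lambda)$
is obtained from the $T$-bundle of degree $\beta$, with Higgs field
$\lambda(z)dz$, by regluing at each node $s$ of each $\alpha$ by
$\exp(c_s\epsilon_\alpha/(z-s))$ for some $c_s\in\CC$. The Higgs field is
regular everywhere if and only if all $c_s$ are nonzero.
\end{lemma}
\begin{proof}
If $\gamma(\lambda(z))$ is a unit near a point, then conjugating by the root
subgroup of $\gamma$ removes the $\gamma$-component of the Higgs field and
changes only components of greater height. So away from the nodes the
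Higgs field is conjugate to $\lambda(z)$ by a unique element of $U$. This
reduces the bundle to $T$ there. Near a node $s$ of $\alpha$, the same
procedure gives the form $\lambda(z)+c(z)\epsilon_\alpha$. The reduction to $T$
is then given by $\exp(\pm c(z)\epsilon_\alpha/\alpha(\lambda(z)))$. This has at
most a simple pole, with polar coefficient a nonzero multiple of $c(s)$.
Only the roots $\pm\alpha$ vanish on $\lambda(s)$, so
$\lambda(s)+c(s)\epsilon_\alpha$ is regular exactly when $c(s)\ne0$.
\end{proof}

\begin{prop}\label{p:reduced}
For general flags and general $\lambda$, every $A\in\cL_\ww(\lambda)$ with
spectrum $\lambda$ is regular everywhere, and the scheme in
Proposition~\ref{p:bezout} is reduced. In particular
$H_\ww(1,\dots,1)=\prod d_j^{\,e_j}$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the scheme of all Higgs fields with spectrum $\lambda$.
Sending each $A_i$ to the flag at which it has diagonal $w_i\lambda_i$
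defines a morphism $\Sigma\to X^m$. Its fibers are the schemes in
question.

A point of $\Sigma$ is a triangular pair together with a trivialization
of the associated $G$-bundle. In each degree these data have at most
$(m-2)N+\dim G$ parameters, by Lemma~\ref{l:nodes}. The automorphism
group $T$ of the $T$-bundle acts freely on them without changing~$A$. So
the locus where some $c_s$ vanishes has dimension at most $mN-1$, and it
misses a general fiber.

Suppose that $A$ is regular everywhere. By Kostant's theorem \cite{Kos},
the differentials of the $p_j$ give a surjection of vector bundles
\[
\g\otimes\cO(m-2)\longrightarrow\bigoplus_j\cO((m-2)d_j)
\]
whose kernel is the image of $\operatorname{ad}A:\g\otimes\cO\to\g\otimes\cO(m-2)$.
The kernel is globally generated, so it has no $H^1$, and the map is
surjective on sections. Hence $\Sigma$ is smooth at $A$; compare
\cite{Bol}. Generic smoothness finishes the proof.
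\end{proof}

\begin{prop}\label{p:symH}
We have $h_{s_j\cdot\beta}(\ww s_j)=h_\beta(\ww)$ for all $\beta\in Q^\vee$.
\end{prop}
\begin{proof}
Replacing $(\lambda,\ww)$ by $(s_j\lambda,\ww s_j)$ changes neither the affine
space nor the equations. It replaces the eigenflag $f$ of a solution by
another map $f'$, of degree $\beta'$ say. The two maps have the same
projection to $G/P_j$, where $P_j$ is the minimal parabolic subgroup for
$\alpha_j$. So they are sections of one $\PP^1$-bundle over $\PP^1$, and
$\beta'-\beta\in\ZZ\alpha_j^\vee$.

The sections are the two eigenlines of a matrix
$\left(\begin{smallmatrix}a&c\\0&-a\end{smallmatrix}\right)$ with
$2a=\alpha_j(\lambda(z))$. They meet only at the $m-2$ nodes of $\alpha_j$.
They meet transversely there, because $c\ne0$ by
Proposition~\ref{p:reduced}. Their self-intersections are $\alpha_j(\beta)$
and $\alpha_j(\beta')$, and their difference is numerically a multiple of a
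fiber. Hence $\alpha_j(\beta)+\alpha_j(\beta')=2(m-2)$, which says that
$\beta'=s_j\cdot\beta$.
\end{proof}

\section{The master function}\label{s:master}

Fix $\beta$, and let
\[
\Pi_\beta=\Bigl\{(\hbar,\lambda)\in\CC\times\ft^m\Bigm|
\textstyle\sum\lambda_i=\hbar\beta\Bigr\}.
\]
For $(\hbar,\lambda)\in\Pi_\beta$, we say that a Higgs field $A$
\textbf{preserves} $f\in M_\beta$ if
\begin{equation}\label{e:preserve}
\hbar\,v_j'(z)+A(z)v_j(z)=\omega_j(\lambda(z))\,v_j(z)
\quad\text{for all }j.
\end{equation}
Equivalently, the operator $\hbar\,d+A(z)dz$ restricts to the $B$-bundle
$f^*G$, and its residues have diagonals $\lambda_i$. When $\hbar=0$, this
says that $A$ has spectrum $\lambda$ and eigenflag $f$. We define
$\cL_\ww(\lambda)$ by the same formula as before, and abbreviate
$Y=Y_\beta(\ww)$.

\begin{lemma}\label{l:theta}
There is a regular one-form $\theta$ on $Y$, depending linearly on
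$(\hbar,\lambda)\in\Pi_\beta$, whose zero scheme is the scheme of pairs
$(f,A)$ such that $f\in Y$, $A\in\cL_\ww(\lambda)$, and $A$ preserves $f$.
\end{lemma}
\begin{proof}
Given $f\in Y$, let $\cA$ be the sheaf of sections of $\g\otimes\Omega(S)$
that satisfy \eqref{e:preserve} and have residue in $\bb_{x_i}$ at each
$z_i$. It has local sections. Indeed, choose a local lift $g(z)\in G$ of
$f$, and write $v_j=k_j(z)\,gu_j$. Then take
\begin{equation}\label{e:local}
(\Ad_g\tau-\hbar g'g^{-1})\,dz,\quad\text{where }
\omega_j(\tau)=\omega_j(\lambda(z))-\hbar k_j'/k_j
\end{equation}
defines $\tau(z)\in\ft$. Near $z_i$ we choose the lift so that
$g(z_i)\in g_iU\dot w_i$. Near $\infty$, the form is regular because
$\sum\lambda_i=\hbar\beta$.

Thus $\cA$ is a torsor under $\cN$. Let $\theta(f)$ be its class in
$H^1(\cN)=H^0(\cT)^*=T_f^*Y$. The class vanishes exactly when $\cA$ has a
global section, which is unique because $H^0(\cN)=0$. The construction
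works in families and commutes with base change.
\end{proof}

To compute $\theta$ we need some coordinates. Let $\xi_j$ and $\xi_j^-$ be
the coordinates on $V_j$ of weights $\omega_j$ and $\omega_j-\alpha_j$, and put
$t_j=\xi_j/\xi_j^-$, a rational function on~$X$. Set $Q_j(z)=\xi_j(v_j(z))$.
Call $f$ \textbf{simple} if it sends $S\cup\{\infty\}$ into the big cell
$U^-B/B$ and $Q_1\cdots Q_r$ has only simple zeros. By Kleiman's theorem,
simple maps are dense in $M_\beta$ and in $Y$.

For simple $f$, scale $v_j$ so that $Q_j$ is monic. For a zero $a$ of
$Q_j$, put
\[
\alpha_a=\alpha_j^\vee,\qquad
\kappa_a=\tfrac12(\alpha_a,\alpha_a),\qquad
y_a=(t_j\circ f)'(a).
\]
Define
\[
R=\prod_{\{a,a'\}}(a-a')^{(\alpha_a,\alpha_{a'})}\prod_ay_a^{-\kappa_a}.
\]
The first product is over unordered pairs of distinct zeros of
$Q_1\cdots Q_r$. Up to a constant sign, $R$ is a well defined rational
function on $M_\beta$. It is essentially the boundary equation of
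\cite{BDF}, and for $SL_2$ it is a resultant. Finally, let $\phi_{ij}$ be
the coordinate of $g_i^{-1}v_j(z_i)$ of weight $w_i\omega_j$. The
$\phi_{ij}$ are nonzero when $f(z_i)\in C_{w_i}(x_i)$. At least one of
$\phi_{i1},\dots,\phi_{ir}$ vanishes when $f(z_i)$ lies in the boundary of
that cell.

\begin{lemma}\label{l:formula}
On the simple maps in $Y$,
\[
\theta=\hbar\,\dlog R-\sum_{i,j}(\lambda_i,\alpha_j^\vee)\,\dlog\phi_{ij}.
\]
\end{lemma}
\begin{proof}
Write $f(z)=n(z)B$ with $n(z)\in U^-$ rational. Applying \eqref{e:local} to
this lift gives a meromorphic section $\Psi$ of $\cA$, with
\[
\tau(z)=\lambda(z)-\hbar\sum_a\frac{\alpha_a}{z-a}.
\]
It is a regular section of $\cA$ away from $S$ and the zeros $a$.

Let $\delta$ denote differentiation along a path in $Y$, at fixed $z$. Near
each of the points just listed, choose regular lifts $g=nb$ of the maps
in the path, with $b(z)\in B$ meromorphic. At $z_i$ we require
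$g(z_i)\in g_iU\dot w_i$. The tangent vector $\delta f$ is represented by
$\delta g\,g^{-1}$, which is regular and lies in $\nn_{x_i}$ at $z_i$. So it
pairs with regular sections of $\cA$ without residue. With the
appropriate sign convention for Serre duality, we get
\[
\theta(\delta f)=\sum\Res\,(\Psi,\delta g\,g^{-1})
=\sum\Res\,(\tau-\hbar n^{-1}n',\ \delta b\,b^{-1})\,dz.
\]
The second equality holds because $\tau-\hbar n^{-1}n'$ is orthogonal to
$n^{-1}\delta n$.

At $z_i$ both $n$ and $b$ are regular, and $b(z_i)$ acts on $u_j$ by
$Q_j(z_i)/\phi_{ij}$. The residue is therefore
\begin{equation}\label{e:resz}
\sum_j(\lambda_i,\alpha_j^\vee)\,\delta\log\bigl(Q_j(z_i)/\phi_{ij}\bigr).
\end{equation}

Near a zero $a$ of $Q_j$, the other $Q_k$ do not vanish. So we can take
$g=u\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. Here
$t=t_j\circ f$, the matrix lies in the copy of $SL_2$ for $\alpha_j$, and $u$
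is regular with values in the unipotent radical of the parabolic
subgroup opposite to $P_j$. Then
\[
n=u\begin{pmatrix}1&0\\1/t&1\end{pmatrix},\qquad
b=\begin{pmatrix}t&-1\\0&1/t\end{pmatrix},\qquad
\delta b\,b^{-1}=\begin{pmatrix}\delta t/t&\delta t\\0&-\delta t/t\end{pmatrix}.
\]
The contribution of $u$ to $n^{-1}n'$ is orthogonal to this
$\mathfrak{sl}_2$. The integrand is thus
\[
\frac{\delta t}{t}\Bigl((\tau,\alpha_a)+\hbar\kappa_a\frac{t'}{t}\Bigr).
\]
Write $t=(z-a)e^{\psi(z)}$ and $(\tau,\alpha_a)=-2\hbar\kappa_a/(z-a)+\tau_a(z)$.
The integrand becomes
\[
\Bigl(\delta\psi-\frac{\delta a}{z-a}\Bigr)
\Bigl(\tau_a+\hbar\kappa_a\psi'-\frac{\hbar\kappa_a}{z-a}\Bigr).
\]
Since $\delta\log y_a=(\delta\psi)(a)+\psi'(a)\,\delta a$, its residue is
$-\tau_a(a)\,\delta a-\hbar\kappa_a\,\delta\log y_a$. This equals
\[
-\sum_i\frac{(\lambda_i,\alpha_a)\,\delta a}{a-z_i}
+\hbar\sum_{a'\ne a}\frac{(\alpha_a,\alpha_{a'})\,\delta a}{a-a'}
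-\hbar\kappa_a\,\delta\log y_a.
\]
Summed over $a$, the first terms cancel the terms $\delta\log Q_j(z_i)$ in
\eqref{e:resz}, and the others give $\hbar\,\delta\log R$.
\end{proof}

\begin{prop}\label{p:euler}
For general flags and general $(\hbar,\lambda)\in\Pi_\beta$, the number of
$A\in\cL_\ww(\lambda)$ that preserve some $f\in M_\beta$ is
$(-1)^{D(\beta,\ww)}\chi(Y)$.
\end{prop}
\begin{proof}
We first compactify $Y$. Let $\overline M$ be the fiber of
$\overline M_{0,m}(X,\beta)\to\overline M_{0,m}$ over the general point
$(z_1,\dots,z_m)$. It is a smooth proper Deligne--Mumford stack containing
$M_\beta$, with normal crossing boundary \cite{FP}. Let $\overline Y$ be its
fiber product over $X^m$ with Bott--Samelson resolutions of the closures
of the cells. By Kleiman's theorem, $\overline Y$ is smooth and
$\overline Y\smallsetminus Y$ is a normal crossing divisor.

When $\hbar$ and all $(\lambda_i,\alpha_j^\vee)$ are integers,
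Lemma~\ref{l:formula} exhibits $\theta$ as the logarithmic differential of a
rational function. This function is a unit on $Y$, because $\theta$ is
regular. Such parameters span $\Pi_\beta$. Hence $\theta$ always has
logarithmic poles on $\overline Y$, and its residue along each boundary
component $F$ is a linear form on $\Pi_\beta$. We claim that this form is
not zero. There are two cases.

Suppose that $F$ comes from the boundary of the $i$th Bott--Samelson
variety, or that its general point has a bubble carrying the $i$th
marked point. Choose $k\ne i$. Take $\hbar=0$, take $\lambda_i=-\lambda_k$ with
$(\lambda_i,\alpha_j^\vee)=1$ for all $j$, and set the other $\lambda$'s to zero.
Then $\theta=-\dlog\prod_j(\phi_{ij}/\phi_{kj})$. Approach a general point of
$F$, scaling each $v_j$ to have a nonzero limit. The $\phi_{kj}$ have nonzero
limits. Some $\phi_{ij}$ tends to zero, either because $f(z_i)$ leaves its
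cell or because the limit of some $v_j$ vanishes at the bubble. So the
residue is not zero.

Otherwise the general point of $F$ has a bubble of degree $\eta\ne0$ with no
marked points, attached at some $z_0\in\CC\smallsetminus S$. By Kleiman's
theorem, both components meet the complement of the big cell
transversely at smooth points. They do so away from the node, and away
from $S\cup\{\infty\}$. Let $\varepsilon$ be the smoothing parameter. The
$\phi_{ij}$ have finite nonzero limits, as do the $y_a$ for zeros $a$ on
the main component. The zeros on the bubble have the form
$a=z_0+\varepsilon\bar a+o(\varepsilon)$ with the $\bar a$ distinct, and for them $y_a$
has a simple pole in $\varepsilon$. So $R$ vanishes along $F$ to order
\[
\sum_{\{a,a'\}}(\alpha_a,\alpha_{a'})+\sum_a\kappa_a=\tfrac12(\eta,\eta)>0,
\]
where the sums are over zeros on the bubble. The residue is
$\hbar(\eta,\eta)/2$, which proves the claim.

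For general parameters, then, $\theta$ is a section of the logarithmic
cotangent bundle of $\overline Y$ with no zeros on the boundary. Its zero
scheme is proper and lies in $Y$. The functions $v_j/\phi_{1j}$ embed $Y$
in an affine space, so the zero scheme is finite. Its length is the top
Chern number of the logarithmic cotangent bundle. This number is
$(-1)^{\dim Y}\chi(Y)$ by the logarithmic Gauss--Bonnet formula; see
\cite[Section~2]{CMZ} for the case of stacks.

Next we show that the zeros are reduced. Let $\Gamma$ be the scheme of all
pairs $(f,A)$ satisfying \eqref{e:preserve}, with the parameters fixed. As
in Proposition~\ref{p:reduced}, the zero scheme of $\theta$ is a fiber of a
morphism $\Gamma\to X^m$, so it suffices to show that $\Gamma$ is smooth. A
point of $\Gamma$ is a $B$-bundle with a logarithmic connection inducing a
fixed one on the $T$-bundle, together with a trivialization of the
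$G$-bundle. Trivializations always lift to infinitesimal extensions,
since $H^1(\cO)=0$. The obstruction to lifting the rest lies in the second
hypercohomology of the de Rham complex $\nn_f\to\nn_f\otimes\Omega(S)$. This
complex is filtered by complexes of rank one, indexed by the positive
roots $\alpha$. For each of them, the second hypercohomology is dual to a
space of flat sections of a line bundle with exponent
$\pm\alpha(\lambda_1)/\hbar$ at $z_1$. That exponent is not an integer, so there
is no obstruction.

Finally, $A$ determines $f$. Indeed, on $V_j$ the operator
$A_1-\omega_j(\lambda_1)+k\hbar$ has a one-dimensional kernel for $k=0$ and is
invertible for integers $k>0$. So \eqref{e:preserve} determines the Taylor
series of $v_j$ at $z_1$ up to a scalar.
\end{proof}

\section{The limit $\hbar\to0$}\label{s:limit}

Let $\cM$ be the variety of triples $(\hbar,\lambda,A)$, where $A$ is a Higgs
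field and each $A_i$ is conjugate to the regular element $\lambda_i\in\ft$. It
has two families of subvarieties:
\begin{itemize}
\item $Z_\beta$ is the closure of the set where $\hbar\ne0$,
$(\hbar,\lambda)\in\Pi_\beta$, and $A$ preserves some $f\in M_\beta$;
\item $Z^0_\gamma$ is the closure of the set where $\hbar=0$,
$\lambda\in\Lambda^\circ$, and $A$ has spectrum $\lambda$ and eigenflag of
degree~$\gamma$.
\end{itemize}
Neither involves the flags $x_i$ or the tuple $\ww$. By
Lemma~\ref{l:nodes}, the triangular pairs of degree $\gamma$ form an
irreducible family as $\lambda$ varies. Triviality of the $G$-bundle is an
open condition, so $Z^0_\gamma$ is irreducible or empty. If it is nonempty,
let $\mu(\beta,\gamma)$ be the length of the scheme $Z_\beta\cap\{\hbar=0\}$ at the
generic point of $Z^0_\gamma$. Put $\mu(\beta,\gamma)=0$ if that point does not
lie on $Z_\beta$.

\begin{lemma}\label{l:limit}
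The coefficient of $q^\beta$ in $E_\ww$ is
$\sum_\gamma\mu(\beta,\gamma)h_\gamma(\ww)$, summed over the $\gamma$ with
$h_\gamma(\ww)\ne0$. Each such $\mu(\beta,\gamma)$ is finite, and is zero unless
$\beta-\gamma\in Q^\vee_+$.
\end{lemma}
\begin{proof}
The tuple $\ww$ defines a morphism $Z_\beta\to X^m\times\Pi_\beta$, whose fibers
are closed in the affine spaces $\cL_\ww(\lambda)$. Base change it to the local
ring of the divisor $\hbar=0$, a discrete valuation ring. The result is
affine and flat. Its generic fiber is reduced and finite, with the
cardinality given by Proposition~\ref{p:euler}.

We claim that it is finite over the valuation ring. Let $(f,A)$ be a
geometric point of the generic fiber, and extend the valuation in any
way. Scale each $v_j$ to be integral with nonzero reduction $\bar v_j$. If
$A$ is not integral, divide \eqref{e:preserve} by an entry of $A$ of least
valuation and reduce. We obtain a nonzero $\bar A\in\cL_0$ with
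$\bar A(z)\bar v_j(z)=0$ for all $j$. Then $\bar A(z)$ is nilpotent. This
contradicts Lemma~\ref{l:stable}, since the reduced flags are generic. So
$A$ is integral, and the claim follows.

Reducing \eqref{e:preserve} itself now shows that every point of the
special fiber has spectrum $\lambda$, and has eigenflag of a degree $\gamma$
with $\beta-\gamma\in Q^\vee_+$. Such a point is the generic point of
$Z^0_\gamma$, and its residue field has degree $h_\gamma(\ww)$ over that of the
base. The lemma follows by comparing the lengths of the two fibers.
\end{proof}

\begin{lemma}\label{l:shift}
If $Z^0_\gamma$ is nonempty and $\beta-\gamma\in Q^\vee_+$, then
$\mu(\beta,\gamma)=\mu(\beta-\gamma,0)$.
\end{lemma}
\begin{proof}
We use Schlesinger transformations \cite{JM}. Let $\mathfrak M$ be the
algebraic stack of tuples $(\hbar,\lambda,\mathcal E,\nabla)$. Here $\mathcal E$ is any
$G$-bundle on $\PP^1$, and $\nabla$ is an $\hbar$-connection with simple poles
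on $S$, whose residues are conjugate to the regular elements $\lambda_i$.
The open substack where $\mathcal E$ is trivial is $\cM/G$. Replacing maps $f$
by $B$-reductions of $\mathcal E$ defines closed substacks
$\mathfrak Z_\beta$ and $\mathfrak Z^0_\gamma$, which restrict to $Z_\beta/G$ and
$Z^0_\gamma/G$. Each $\mathfrak Z^0_\gamma$ is irreducible by
Lemma~\ref{l:nodes}. So if $Z^0_\gamma$ is nonempty, $\mu(\beta,\gamma)$ is the
length of $\mathfrak Z_\beta\cap\{\hbar=0\}$ at the generic point of
$\mathfrak Z^0_\gamma$.

Put $\zeta=z-z_1$, and fix an integer $L$ much larger than all
$|\alpha(\gamma)|$. Work over the open set where $\alpha(\lambda_1)+k\hbar\ne0$ for
all roots $\alpha$ and all integers $|k|\le L$. This set contains the locus
$\hbar=0$. Solving for Taylor coefficients one at a time gives a
trivialization of $\mathcal E$ near $z_1$ in which
\[
\nabla=\hbar\,d+\bigl(\lambda_1/\zeta+\tau(\zeta)+O(\zeta^L)\bigr)\,d\zeta,
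\]
with $\tau$ regular and $\ft$-valued. The resulting reduction to $T$ is
unique modulo $\zeta^{L+1}$. A $B$-reduction preserved by $\nabla$, with
diagonal residue $\lambda_1$, agrees with the constant one to the same order.

Reglue $\mathcal E$ at $z_1$ by $\zeta^\gamma\in T$. The result does not depend on
the trivialization. The new connection has a simple pole with residue
$\lambda_1+\hbar\gamma$, and is still diagonal to high order. So regluing by
$\zeta^{-\gamma}$ undoes the construction. We obtain an isomorphism between
open neighborhoods of $\{\hbar=0\}$ in $\mathfrak M$, and it preserves $\hbar$.
It carries preserved $B$-reductions to preserved $B$-reductions, and adds
$\gamma$ to their degrees. Hence it takes $\mathfrak Z_{\beta-\gamma}$ to
$\mathfrak Z_\beta$ and $\mathfrak Z^0_0$ to $\mathfrak Z^0_\gamma$. Since $Z^0_0$
is nonempty, the two lengths agree.
\end{proof}

For $\ww=(e,w_0,\dots,w_0)$, the variety $Y_0(\ww)$ is a point, so
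$h_0(\ww)=1$ by Lemma~\ref{l:theta}. Thus every $\mu(\eta,0)$ is finite by
Lemma~\ref{l:limit}. Setting $K(q)=\sum_\eta\mu(\eta,0)q^\eta$, we have proved
the following.

\begin{prop}\label{p:universal}
There is a power series $K(q)$ such that $E_\ww=K\cdot H_\ww$ for all $\ww$.
\end{prop}

\section{Reflecting Euler characteristics}\label{s:reflect}

For a subspace $I\subseteq\CC^m$, let $\chi(I)$ be the Euler characteristic of
the set of points of $\PP(I)$ with no zero coordinate. It equals
$(-1)^{\dim I-1}$ times Crapo's beta invariant of the matroid of $I$. That
invariant is unchanged by matroid duality when $m\ge2$ \cite{Cra}, so
\begin{equation}\label{e:crapo}
\chi(I^\perp)=(-1)^m\chi(I).
\end{equation}

\begin{prop}\label{p:symE}
For all $\beta\in Q^\vee$, the coefficient of $q^\beta$ in
$(1-q_j)^{m-2}E_\ww$ equals the coefficient of $q^{s_j\cdot\beta}$ in
$(1-q_j)^{m-2}E_{\ww s_j}$.
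\end{prop}
\begin{proof}
We compute Euler characteristics by integrating over the projections
$\bar f:\PP^1\to G/P_j$ of the maps. The cells $C_{w_i}(x_i)$ and
$C_{w_is_j}(x_i)$ have the same image in $G/P_j$. Fix $\bar f$ sending each
$z_i$ into this image. Its lifts to $X$ are the sections of a bundle
$\PP(\cV)$, with $\cV$ of rank two. A subbundle $\cO(-k)\subset\cV$ gives a lift
whose degree $\beta$ satisfies $\alpha_j(\beta)=2k+\deg\cV$.

The smaller of the two cells meets the fiber over $z_i$ in one point
$l_i\subset\cV_{z_i}$, and the larger meets it in the complement. Let
$J=\{i\mid w_i<w_is_j\}$. For $\ww$, a lift must pass through $l_i$ exactly
when $i\in J$. For $\ww s_j$, the set $J$ is replaced by its complement
$J^c$.

Let $F(k,J)$ be the space of sections of $\cV(k)$ whose value at $z_i$ lies
in $l_i$ for $i\in J$. Evaluate such a section in $l_i$ for $i\in J$, and in
$\cV_{z_i}/l_i$ for $i\notin J$. Let $I(k,J)\subseteq\CC^m$ be the image. The points
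of $\PP(F(k,J))$ with no zero evaluation form an affine space bundle over
the corresponding subset of $\PP(I(k,J))$. So they have Euler
characteristic $\chi(I(k,J))$.

Each of these points is uniquely a lift satisfying the conditions for
$\ww$, multiplied by an effective divisor on $\PP^1\smallsetminus S$. The Euler
characteristics of the symmetric powers of $\PP^1\smallsetminus S$ have
generating series $(1-q_j)^{m-2}$. Therefore $\bar f$ contributes
$(-1)^{D(\beta,\ww)}\chi(I(k,J))$ to the coefficient of $q^\beta$ in
$(1-q_j)^{m-2}E_\ww$.

The degree $s_j\cdot\beta$ corresponds to the integer $k'$ with
$k+k'+\deg\cV=m-2$. The wedge product then pairs $\cV(k)$ with $\cV(k')$
into $\Omega(S)$. Let $\cV_0\subset\cV(k)$ be the sheaf of sections that satisfy
the conditions for $J$ and have all evaluations zero. Then $I(k,J)$ is the
kernel of the connecting map $\CC^m\to H^1(\cV_0)$. By Serre duality,
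$H^1(\cV_0)^*=F(k',J^c)$, and the dual of the connecting map is evaluation.
Hence $I(k',J^c)=I(k,J)^\perp$, after rescaling the coordinates. The
proposition follows from \eqref{e:crapo}, since
$D(s_j\cdot\beta,\ww s_j)\equiv D(\beta,\ww)+m\pmod 2$.
\end{proof}

\section{Proof of Theorems \ref{t:sum}, \ref{t:count}, and \ref{t:sym}}
\label{s:end}

Put $\Theta=K\prod_{\alpha>0}(1-q^{\alpha^\vee})^{m-2}$. By
Proposition~\ref{p:universal},
\begin{equation}\label{e:theta}
P_\ww=\Theta\,H_\ww\quad\text{for all }\ww.
\end{equation}
We show that $\Theta=1$.

Fix $j$, and let $\mathcal R=\QQ[q_j^{\pm1}][[q_k\mid k\ne j]]$. This ring is a
domain, on which $s_j$ acts by $q^\beta\mapsto q^{s_j\beta}$.
Proposition~\ref{p:symE} bounds the powers of $q_j$ that accompany each
monomial in the other variables, so $P_\ww\in\mathcal R$. The reflection $s_j$
permutes the positive coroots other than $\alpha_j^\vee$. So
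Propositions~\ref{p:symE} and~\ref{p:symH} give
\begin{equation}\label{e:functional}
P_{\ww s_j}=q_j^{m-2}s_j(P_\ww),\qquad H_{\ww s_j}=q_j^{m-2}s_j(H_\ww).
\end{equation}
To cancel $H_\ww$, we need to know that $\Theta$ lies in $\mathcal R$.

\begin{lemma}\label{l:edge}
Let $\ww^0=(e,w_0,\dots,w_0)$ and $\ww^1=(s_j,w_0,\dots,w_0)$. Setting $q_k=0$
for all $k\ne j$ in $H_{\ww^\iota}$ gives
$\sum_b\binom{m-2}{2b+\iota}q_j^b$, for $\iota=0,1$.
\end{lemma}
\begin{proof}
A map in $Y_{b\alpha_j^\vee}(\ww^\iota)$ has its image in the fiber of
$X\to G/P_j$ through $x_1$. This fiber is a projective line, and the cells
impose on it the analogous conditions for $SL_2$. Thus the variety is
open in the complement of the $m$ hyperplanes $\phi_{ij}=0$ in
$\PP^{2b+\iota}$. By Lemmas~\ref{l:theta} and~\ref{l:formula} with $\hbar=0$, the
number $h_{b\alpha_j^\vee}(\ww^\iota)$ counts the zeros on it of
$\sum_i(\lambda_i,\alpha_j^\vee)\,\dlog\phi_{ij}$. It is therefore the same as the
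corresponding number for $SL_2$.

These zeros are isolated, so they persist when the hyperplanes are moved
into general position. There the number of zeros is
$\binom{m-2}{2b+\iota}$ \cite{Var,OT}, which is thus an upper bound. The
bounds add up to $2^{m-3}$. By Proposition~\ref{p:reduced} for $SL_2$, so do
the numbers themselves. Hence each bound is attained.
\end{proof}

The two polynomials in Lemma~\ref{l:edge} have no common root. A common
root $q_j=t^2$ would force $(1+t)^{m-2}=(1-t)^{m-2}=0$. So some combination
of $H_{\ww^0}$ and $H_{\ww^1}$, with coefficients in $\QQ[q_j]$, is a unit in
$\QQ[q_j][[q_k\mid k\ne j]]$. By \eqref{e:theta}, $\Theta$ is the same
combination of $P_{\ww^0}$ and $P_{\ww^1}$, divided by this unit. Thus
$\Theta\in\mathcal R$.

Now \eqref{e:theta} and \eqref{e:functional} give
$s_j(\Theta)H_{\ww s_j}=\Theta H_{\ww s_j}$. Since $H_{\ww s_j}\ne0$, we have
$s_j(\Theta)=\Theta$. This holds for every $j$, so the support of $\Theta$ is a
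$W$-stable subset of $Q^\vee_+$. As $w_0Q^\vee_+=-Q^\vee_+$, the series $\Theta$ is
constant. Both $P_{\ww^0}$ and $H_{\ww^0}$ have constant term~$1$, so
$\Theta=1$.

We conclude that $P_\ww=H_\ww$. With Propositions~\ref{p:bezout}
and~\ref{p:reduced}, this proves Theorems~\ref{t:sum} and~\ref{t:count}.
Theorem~\ref{t:sym} follows from Proposition~\ref{p:symH} by induction on
the length of~$\sigma$. \qed

\end{document}
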